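# A two-point proof of the Bernstein theorems for entire space-like submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bernstein theorems of Jost and Xin for space-like submanifolds of pseudo-Euclidean space, in all dimensions and codimensions. It compares the normal spaces at two points, and needs neither completeness of the induced metric nor a Simons type identity. The Jörgens–Calabi–Pogorelov theorem follows as a corollary.

## 1. Introduction

A Bernstein theorem asserts that the entire solutions of a geometric equation are flat. For a space-like graph of $f:\mathbb R^m\to\mathbb R^n$ in the pseudo-Euclidean space $\mathbb R^{m+n}_n$, the equation of zero mean curvature is
$$\sum_{i,j}g^{ij}f_{ij}=0,\qquad (g_{ij})=(\delta_{ij}-f_i\cdot f_j)>0. \tag{1.1}$$
Such submanifolds are called *extremal*, or maximal. For $n=1$, the entire solutions were shown to be affine by Calabi [C1] when $m\le4$, and by Cheng and Yau [C-Y] for all $m$. Ishihara [I] treated every codimension under the assumption that the induced metric is complete.

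Jost and Xin [J-X] replaced completeness by closedness in the Euclidean topology. They proved that a closed space-like $m$-submanifold of $\mathbb R^{m+n}_n$ is a plane if it is extremal, and also if it has parallel mean curvature and bounded Gauss image. From the first statement they recovered the theorem of Jörgens [J], Calabi [C2] and Pogorelov [P] on the Monge–Ampère equation.

Their proof, like that of Cheng and Yau, has two stages. A gradient estimate for the pseudo-distance $z(X)=\langle X,X\rangle$ shows that the induced metric is complete. A Simons type inequality and Laplacian comparison then bound the second fundamental form on large geodesic balls (see [X]). Short proofs are available for surfaces in $\mathbb R^3_1$ [R], [F-R-T], but they rely on the dimension being two.

We prove both theorems without either stage. Let $\lambda(p,q)\ge1$ be the hyperbolic cosine of the largest angle between the normal spaces at $p$ and $q$. The extremal case follows from the second derivative test at a minimum of
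$$\lambda(p,q)^{-1/2m}+\delta\,z(p-q)+\delta^2\bigl(z(p)+z(q)\bigr). \tag{1.2}$$
When the two points move together in suitable directions, the three terms contribute at most $0$, $-4\delta(\lambda-1)$ and $4m\delta^2$. Hence $\lambda\le1+m\delta$ at the minimum, and letting $\delta\to0$ finishes the proof. A short further argument reduces the case of parallel mean curvature to this one.

Several ingredients have predecessors. The use of $z$ as a proper function comes from [C-Y] and [J-X]. Doubling the variables is a standard method, surveyed in [A], and moving two points along matched frames is the analytic form of Brownian coupling [K]. The closest earlier arguments known to us are the uniqueness proofs of Labourie–Toulisse–Wolf [L-T-W] and Seppi–Smith–Toulisse [S-S-T] in pseudo-hyperbolic space. They maximize the inner product of points on two maximal submanifolds, and (3.3) below is a flat counterpart of their computation. With one normal held fixed, Proposition 2.2 is the familiar inequality behind gradient estimates for maximal hypersurfaces, as in [B]. For the Monge–Ampère equation, interior estimates have been obtained by means of the pseudo-distance in [S-Y], and by multi-point maximum principles in [H-L-T]. What we add is the two-point inequality for $\lambda^{-1/2m}$ and its combination with the pseudo-distance in (1.2).

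## 2. Estimates of the angle between two normal spaces

Write $\mathbb R^{m+n}_n=\mathbb R^m\times\mathbb R^n$, with $\langle X,X\rangle=|x|^2-|y|^2$ for $X=(x,y)$. Throughout, $M$ is a smooth, connected, embedded, space-like $m$-submanifold without boundary. Its normal spaces are negative definite. For a normal vector $\xi$ we put $|\xi|^2=-\langle\xi,\xi\rangle$, and call $\xi$ a unit normal if $|\xi|=1$.

Let $B$ be the second fundamental form and $H=\frac1m\operatorname{tr}B$. For any vector $a\in\mathbb R^{m+n}_n$, define a symmetric operator $A_a$ on $T_pM$ by
$$\langle A_au,v\rangle=\langle B(u,v),a\rangle .$$
It depends only on the normal part of $a$, and $\operatorname{tr}A_a=m\langle H,a\rangle$.

Suppose that $H$ is parallel. Take an orthonormal basis $e_1,\dots,e_m$ of $T_pM$ and a normal vector $\nu$ at $p$. For small $t$, let $p_k(t)$ be the geodesic of $M$ with initial velocity $e_k$, and let $\nu_k(t)$ be the parallel transport of $\nu$ along it in the normal bundle. A dot denotes the ordinary derivative at $t=0$. The Gauss and Weingarten formulas give
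$$\dot p_k=e_k,\qquad \sum_k\ddot p_k=mH,\qquad \dot\nu_k=-A_\nu e_k, \tag{2.1}$$
and one more differentiation gives
$$\ddot\nu_k=-(\nabla_{e_k}A)_\nu e_k-B(e_k,A_\nu e_k).$$
By the Codazzi equation, $\sum_k\langle(\nabla_{e_k}A)_\nu e_k,u\rangle=m\langle\nabla^\perp_uH,\nu\rangle=0$ for all $u\in T_pM$. Therefore, for every vector $a$,
$$\sum_k\langle\ddot\nu_k,a\rangle=-\operatorname{tr}(A_\nu A_a). \tag{2.2}$$

Now define a continuous function on $M\times M$ by
$$\lambda(p,q)=\max\{-\langle\nu,\bar\nu\rangle:\ \nu,\ \bar\nu\ \text{unit normals at }p,\ q\text{ respectively}\}.$$
Split $\bar\nu=u+\xi$ into its tangential and normal parts at $p$. The maximum over $\nu$ is $|\xi|=(1+\langle u,u\rangle)^{1/2}$, attained only at $\nu=\xi/|\xi|$. Thus $\lambda\ge1$, with equality exactly when $T_pM=T_qM$.

**Lemma 2.1.** *Suppose that $\lambda=\lambda(p,q)>1$ is attained by $\nu,\bar\nu$, and put $\mu=\sqrt{\lambda^2-1}$. There are orthonormal bases $\{e_k\}$ of $T_pM$ and $\{\bar e_k\}$ of $T_qM$ such that*
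$$\bar\nu=\lambda\nu+\mu e_1,\qquad \nu=\lambda\bar\nu-\mu\bar e_1, \tag{2.3}$$
$$\langle e_j,\bar e_k\rangle=\lambda_j\delta_{jk},\qquad 1\le\lambda_j\le\lambda_1=\lambda. \tag{2.4}$$

*Proof.* The splitting above, applied at $p$ and at $q$, gives unit tangent vectors $e_1,\bar e_1$ satisfying (2.3). It follows that $\bar e_1=\lambda e_1+\mu\nu$ and $e_1=\lambda\bar e_1-\mu\bar\nu$. Hence $\langle e_1,\bar e_1\rangle=\lambda$, the vector $\bar e_1$ is orthogonal to $T_pM\cap e_1^\perp$, and $e_1$ is orthogonal to $T_qM\cap\bar e_1^\perp$. The singular value decomposition of the pairing $\langle\cdot,\cdot\rangle$ between these two subspaces gives the remaining basis vectors, with $\lambda_j\ge0$.

The vectors $\xi=\bar e_j-\lambda_je_j$ and $\bar\xi=\lambda_j\bar e_j-e_j$ are normal at $p$ and $q$ respectively, and
$$|\xi|^2=|\bar\xi|^2=\lambda_j^2-1,\qquad -\langle\xi,\bar\xi\rangle=\lambda_j(\lambda_j^2-1).$$
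The first relation shows that $\lambda_j\ge1$. If $\lambda_j>1$, normalizing $\xi$ and $\bar\xi$ shows that $\lambda_j\le\lambda$. $\square$

In the setting of the lemma, construct $p_k(t),\nu_k(t)$ from $(p,e_k,\nu)$ as above, and $q_k(t),\bar\nu_k(t)$ from $(q,\bar e_k,\bar\nu)$. Put
$$\phi_k(t)=-\langle\nu_k(t),\bar\nu_k(t)\rangle .$$
Parallel transport preserves unit normals, so for small $t$
$$0<\phi_k(t)\le\lambda\bigl(p_k(t),q_k(t)\bigr),\qquad \phi_k(0)=\lambda. \tag{2.5}$$

**Proposition 2.2.** *If $H=0$, then*
$$\sum_k\frac{d^2}{dt^2}\Big|_{t=0}\phi_k^{-1/2m}\le0. \tag{2.6}$$

*Proof.* Let $h_{jk}=\langle B(e_j,e_k),\nu\rangle$ and $\bar h_{jk}=\langle B(\bar e_j,\bar e_k),\bar\nu\rangle$. The matrix $c_{jk}=h_{jk}-\bar h_{jk}$ is symmetric and trace-free. By (2.1) and (2.3),
$$\dot\phi_k=\mu h_{1k}-\mu\bar h_{1k}=\mu c_{1k}.$$
The normal part of $\bar\nu$ at $p$ is $\lambda\nu$, and that of $\nu$ at $q$ is $\lambda\bar\nu$. So (2.1), (2.2) and (2.4) give
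$$
\begin{aligned}
\sum_k\ddot\phi_k
&=\sum_{j,k}\bigl(\lambda h_{jk}^2+\lambda\bar h_{jk}^2-2\lambda_jh_{jk}\bar h_{jk}\bigr)\\
&=\sum_{j,k}\Bigl(\frac{\lambda+\lambda_j}2\,c_{jk}^2+\frac{\lambda-\lambda_j}2\,(h_{jk}+\bar h_{jk})^2\Bigr)\\
&\ge\lambda\sum_kc_{1k}^2+\frac\lambda2\sum_{j\ge2}\sum_kc_{jk}^2 .
\end{aligned}
$$
Since $c_{1j}=c_{j1}$ and $c_{11}^2=\bigl(\sum_{j\ge2}c_{jj}\bigr)^2\le m\sum_{j\ge2}c_{jj}^2$, the last double sum is at least $\frac1m\sum_kc_{1k}^2$. As $\mu<\lambda$, we obtain
$$\lambda\sum_k\ddot\phi_k\ge\Bigl(1+\frac1{2m}\Bigr)\sum_k\dot\phi_k^2 .$$
This is (2.6), because $(\phi^{-\varepsilon})''=-\varepsilon\phi^{-\varepsilon-2}\bigl(\phi\phi''-(1+\varepsilon)\phi'^2\bigr)$. $\square$

## 3. The pseudo-distance

Recall that $z(X)=\langle X,X\rangle$. Closedness enters only through the following standard fact (compare [J-X, Proposition 3.1]), whose proof we include.

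**Proposition 3.1.** *Let $M$ be closed in the Euclidean topology, with $0\in M$. Then $M$ is the graph of a map $f:\mathbb R^m\to\mathbb R^n$ whose derivative has operator norm $\|Df\|<1$ at each point. Moreover, $z(p-q)\ge0$ for all $p,q\in M$, and $z$ is proper on $M$.*

*Proof.* A nonzero tangent vector $(u,v)$ has $|v|<|u|$. So $\pi(x,y)=x$ is a local diffeomorphism on $M$, and the metric $\pi^*|dx|^2$ is at least half of the metric induced by $|dx|^2+|dy|^2$. The latter is complete because $M$ is closed, and hence so is the former. A local isometry from a complete connected manifold to $\mathbb R^m$ is a covering map, and therefore a diffeomorphism. Thus $M$ is an entire graph with $\|Df\|<1$.

Integrating along segments gives $|f(x)-f(x')|<|x-x'|$ for $x\ne x'$, so $z(p-q)\ge0$. Since $f(0)=0$, the number $\kappa=1-\max_{|x|=1}|f(x)|$ is positive. For $|x|\ge1$, comparison with the point $x/|x|$ gives $|f(x)|\le|x|-\kappa$. Hence $z(x,f(x))\ge\kappa|x|$. $\square$

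Now let $M$ be closed and extremal, with $0\in M$. For $\delta>0$, consider on $M\times M$ the function
$$\Psi(p,q)=\lambda(p,q)^{-1/2m}+\delta\,z(p-q)+\delta^2\bigl(z(p)+z(q)\bigr).$$
All three terms are continuous and nonnegative, and the last is proper. So $\Psi$ attains its minimum at some pair $(p,q)$. We claim that at this pair
$$\lambda\le1+m\delta. \tag{3.1}$$

We may assume that $\lambda>1$ and use the curves of Section 2. Put
$$\psi_k(t)=\phi_k(t)^{-1/2m}+\delta\,z\bigl(p_k(t)-q_k(t)\bigr)+\delta^2\bigl(z(p_k(t))+z(q_k(t))\bigr).$$
By (2.5), $\psi_k(t)\ge\Psi(p_k(t),q_k(t))\ge\Psi(p,q)=\psi_k(0)$. Each $\psi_k$ is smooth near $0$, so $\ddot\psi_k\ge0$.

On the other hand, (2.1) with $H=0$ and (2.4) give
$$\sum_k\frac{d^2}{dt^2}\Big|_{t=0}\bigl(z(p_k)+z(q_k)\bigr)=4m, \tag{3.2}$$
$$\sum_k\frac{d^2}{dt^2}\Big|_{t=0}z(p_k-q_k)=2\sum_k\langle e_k-\bar e_k,e_k-\bar e_k\rangle=-4\sum_k(\lambda_k-1)\le-4(\lambda-1). \tag{3.3}$$
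Together with (2.6), these yield
$$0\le\sum_k\ddot\psi_k\le-4\delta(\lambda-1)+4m\delta^2,$$
which proves (3.1). Consequently $\min\Psi\ge(1+m\delta)^{-1/2m}$, and we have established the following estimate.

**Proposition 3.2.** *Let $M$ be extremal and closed in the Euclidean topology, with $0\in M$. For all $p,q\in M$ and all $\delta>0$,*
$$\lambda(p,q)^{-1/2m}+\delta\,z(p-q)+\delta^2\bigl(z(p)+z(q)\bigr)\ge(1+m\delta)^{-1/2m}. \tag{3.4}$$

## 4. Bernstein type theorems

**Theorem 4.1** ([J-X, Theorem 4.2]). *An extremal space-like $m$-submanifold $M$ of $\mathbb R^{m+n}_n$ that is closed in the Euclidean topology is an affine $m$-plane.*

*Proof.* Translate so that $0\in M$. Fix $p,q$ and let $\delta\to0$ in (3.4). We get $\lambda(p,q)=1$, that is, $T_pM=T_qM$. So $M$ is an entire graph with $Df$ constant. $\square$

The Gauss map $p\mapsto T_pM$ takes values in the symmetric space of space-like $m$-planes. These planes are the graphs of the linear maps $\mathbb R^m\to\mathbb R^n$ of norm less than $1$. Bounded subsets of a symmetric space are relatively compact, so for a graph with bounded Gauss image we have $\sup\|Df\|<1$.

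**Theorem 4.2** ([J-X, Theorem 4.1]). *Let $M$ be a space-like $m$-submanifold of $\mathbb R^{m+n}_n$ that is closed in the Euclidean topology. If $M$ has parallel mean curvature and bounded Gauss image, then it is an affine $m$-plane.*

*Proof.* By Theorem 4.1 it suffices to show that the constant $|H|$ is zero. Assume $0\in M$, and write $M$ as an entire graph with $\|Df\|\le\theta<1$. Then $z\ge(1-\theta^2)|x|^2$ on $M$. A normal vector $(u,v)$ satisfies $u=(Df)^{T}v$, so $|u|\le\theta|v|$. Hence the unit normals, and also $H$, have bounded Euclidean length. By (2.1), there is a constant $C$ such that
$$\Delta z=2m+2m\langle X,H\rangle\le C(1+\sqrt z). \tag{4.1}$$

Let $a_1,\dots,a_n$ be the standard basis of $\{0\}\times\mathbb R^n$. For an orthonormal normal basis $\nu^1,\dots,\nu^n$, put
$$w=\sum_{r,s}\langle\nu^r,a_s\rangle^2 .$$
This does not depend on the choice of normal basis, and defines a smooth bounded function on $M$. We compute $\Delta w$ along the geodesics $p_k$, transporting each $\nu^r$ in parallel and discarding the squares of first derivatives. The normal part of $a_s$ is $-\sum_r\langle\nu^r,a_s\rangle\nu^r$, so (2.2) gives
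$$
\begin{aligned}
\Delta w&\ge-2\sum_{r,s}\langle\nu^r,a_s\rangle\operatorname{tr}(A_{\nu^r}A_{a_s})
=2\sum_s\operatorname{tr}(A_{a_s}^2)\\
&\ge2m\sum_s\langle H,a_s\rangle^2\ge2m|H|^2 .
\end{aligned}
\tag{4.2}
$$

For $\delta>0$, the function $w-\delta z$ attains its maximum. This maximum is at least $w(0)\ge0$, so $\delta z\le\sup w$ at a maximum point. There, (4.1) and (4.2) imply
$$2m|H|^2\le\Delta w\le\delta\,\Delta z\le C\bigl(\delta+\sqrt{\delta\sup w}\,\bigr).$$
Letting $\delta\to0$ gives $H=0$. $\square$

The application to the Monge–Ampère equation is made as in [J-X], following Hitchin [H]. Let $F:\mathbb R^m\to\mathbb R$ be smooth and convex, with
$$\det D^2F=\text{const}>0. \tag{4.3}$$
Give $\mathbb R^m\times\mathbb R^m$ the quadratic form $x\cdot y$, which has signature $(m,m)$. The graph $X(x)=(x,\nabla F(x))$ is closed, and its induced metric $g_{ij}=F_{ij}$ is positive definite. Its normal space is spanned by the vectors $n_l=\partial_l(x,-\nabla F)$, and
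$$m\langle H,n_l\rangle=\sum_{i,j}g^{ij}\langle X_{ij},n_l\rangle=\frac12\sum_{i,j}g^{ij}F_{ijl}=\frac12\,\partial_l\log\det D^2F=0 .$$
By Theorem 4.1, $\nabla F$ is affine.

**Corollary 4.3** ([J], [C2], [P]). *Every smooth convex solution of (4.3) on $\mathbb R^m$ is a quadratic polynomial.*

**Remark.** The function $w$ equals $n+\sum_s|\nabla f^s|^2$, with gradients taken on $M$. Its subharmonicity for $H=0$ is known; see [L, Section 3.3].

## 5. Final remarks

Two features of the argument account for the disappearance of the usual stages. First, Proposition 2.2 concerns a bounded function of the angle, so the pseudo-distance can be added as a penalty instead of serving as a cutoff. Only its second derivatives then occur, and no estimate of $|\nabla z|$ is needed. Second, the strictly negative term that forces rigidity comes from (3.3). It reflects the fact that the difference of two matched unit tangent vectors is time-like or zero, and it takes over the role of the quartic term in Simons' inequality.

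The completeness theorem [J-X, Theorem 3.3] and the local curvature estimates of [X] also give information about non-planar submanifolds with parallel mean curvature. These auxiliary results are neither used nor reproved here.
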